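\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\RMlt}{RMlt}
\DeclareMathOperator{\Dis}{Dis}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
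\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{The structure of large quandle envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine the correspondence of Hulpke, Stanovsk\'y and Vojt\v{e}chovsk\'y between connected quandles and quandle envelopes. Every finite faithful connected quandle is, in a unique way, a direct product of explicit conjugacy classes of wreath products and one further factor $P$, which is generated by at most $\log_2|P|+100$ elements. We also prove that the right multiplication group of any connected quandle with at most $\binom m2$ elements has order at most $m!$, and we determine when equality holds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A \emph{quandle} is a set $Q$ with an idempotent binary operation for which every right translation $R_x:y\mapsto yx$ is an automorphism. The right translations generate the \emph{right multiplication group} $\RMlt(Q)$. We call $Q$ \emph{connected} if this group is transitive, and \emph{faithful} if $x\mapsto R_x$ is injective. All quandles and groups in this paper are finite.

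Fix $e\in Q$. A \emph{quandle envelope} is a pair $(G,\zeta)$, where $G$ is a transitive group on $Q$, $\zeta\in Z(G_e)$ and $\gen{\zeta^G}=G$. The main theorem of Hulpke, Stanovsk\'y and Vojt\v{e}chovsk\'y \cite[Theorem 5.3]{HSV} says that $Q\mapsto(\RMlt(Q),R_e)$ is a bijection from connected quandles to quandle envelopes on the same set. It leaves open how large the group $G$ can be, and what the large envelopes look like. We answer both questions.

\medskip

Our main result, Theorem \ref{Th:Main}, refines the correspondence. We single out certain conjugacy classes of the groups $H\wr S_m$, which we call wreath quandles, and classify them up to isomorphism. We then show that every faithful connected quandle has a unique decomposition
\[
Q\simeq \W_1\times\dots\times\W_r\times P,
\]
where the $\W_i$ are wreath quandles and $P$ has no wreath quandle as a direct factor. The remaining factor always has a small envelope: if $|P|=n$, then $P$ is generated by at most $\log_2n+100$ elements, and
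\[
|\RMlt(P)|\le|\Aut(P)|\le n^{\log_2n+100}.
\]
The bounds on the number of generators and on $|\Aut(P)|$ are optimal apart from the value of the constant $100$. Every connected quandle has a canonical faithful quotient that needs the same number of generators, so we obtain a dichotomy for all connected quandles (Corollary \ref{Cr:Dichotomy}).

Our second result, Theorem \ref{Th:Extremal}, is exact and does not assume faithfulness. An envelope $(G,\zeta)$ on at most $\binom m2$ points satisfies $|G|\le m!$, and a connected quandle that needs $d$ generators has at least $\binom{d+1}2$ elements. Transpositions in symmetric groups attain both bounds. The only other extremal example is the class of $4$-cycles in $S_4$, which attains the first.

\medskip

Envelopes were extended to arbitrary racks and quandles by Vojt\v{e}chovsk\'y and Yang \cite{VY}. The groups that occur have been described for simple quandles \cite{AG,Joy} and for special orders such as $p$, $p^3$, $pq$ and $4p$ \cite{BB,Bon,ESG}. We are not aware of earlier results like ours for general connected quandles.

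Our model is the theorem of Cameron \cite{Cam}, sharpened by Mar\'oti \cite{Mar}, that a primitive group of degree $n$ has order less than $n^{1+\log_2n}$ unless it belongs to an explicit list. The groups in envelopes are usually imprimitive, so that theorem does not apply to them directly. The closest predecessor of our recognition of wreath quandles is Hall's characterization \cite{Hall} of the class of transpositions in a wreath product. Bounding the kernel of a quotient map by its action on a generating set is a device used in \cite{Bon}. Subgroups of small index in $A_m$ are combined with minimal degrees of representations, as in our Section \ref{Sc:Main}, in \cite{GL}. Both of our theorems depend on the classification of finite simple groups, notably through the results of Guralnick and Saxl \cite{GS}.

\subsection{Summary of results}

In Section \ref{Sc:Gen} we show how generating sets lift along a minimal normal subgroup. Section \ref{Sc:Simple} treats simple groups, and Section \ref{Sc:Extremal} proves the exact bounds (Theorem \ref{Th:Extremal}).

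In Section \ref{Sc:Wreath} we introduce wreath quandles and prove that the decomposition is unique. Section \ref{Sc:Rec} gives a criterion for a wreath quandle to split off (Theorem \ref{Th:Split}) and solves the isomorphism problem for wreath quandles (Proposition \ref{Pr:Iso}). In Section \ref{Sc:Main} we show that the criterion applies whenever many generators are needed, and we deduce the main result. We close with examples and with one question that we could not settle: the best exponent in the bound on $|\RMlt(P)|$ is determined here only up to a factor of two.

\subsection{Terminology and notation}

As in \cite{HSV}, mappings act on the right, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Logarithms are to base $2$. A conjugacy class is regarded as a quandle with $x\cdot y=x^y$, and $\T_m$ is the class of transpositions in $S_m$. The \emph{rank} $d(Q)$ is the least size of a nonempty generating set of $Q$. For $m\ge3$ we have $\RMlt(\T_m)\simeq S_m$ and $d(\T_m)=m-1$.

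We use freely that $R_x^{\,\varphi}=R_{x^\varphi}$ for $\varphi\in\Aut(Q)$. If $Q$ is connected, then the group $\Dis(Q)=\gen{R_x^{-1}R_y: x,y\in Q}$ is transitive and equals $\RMlt(Q)'$ \cite[Section 2]{HSV}.

For $n\ge1$ let $\rho(n)$ be the positive real number with $\binom{\rho(n)+1}2=n$. For $n>1$ let $\mu(n)=\lceil\rho(n)\rceil+1$, the least integer $m$ with $n\le\binom m2$, and put $F(n)=\mu(n)!$. Set $F(1)=1$.

\section{Generating sets and quotients}\label{Sc:Gen}

Let $Q$ be a connected quandle with envelope $(G,\zeta)$, so that $\zeta^G=\{R_x:x\in Q\}$. The subquandle generated by a nonempty set $X$ is $X^U$, where $U=\gen{R_x:x\in X}$. Hence $X$ generates $Q$ if and only if $U=G$, and $d(Q)$ is the least positive number of conjugates of $\zeta$ that generate $G$. An automorphism is determined by its values on a generating set, so
\begin{equation}\label{Eq:Aut}
|G|\le|\Aut(Q)|\le|Q|^{d(Q)}.
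\end{equation}

The orbits of a normal subgroup $N$ of $G$ form a congruence of $Q$. The quotient $Q/N$ is connected, and $\RMlt(Q/N)\simeq G/K$, where $K$ is the kernel of the action of $G$ on the orbits. For $k\in K$ and $x\in Q$, the element $R_x^{\,k}=R_{x^k}$ is an $N$-conjugate of $R_x$. Therefore
\begin{equation}\label{Eq:Kernel}
[K,G]\le N.
\end{equation}

Let $Z_\infty(G)$ be the hypercenter of $G$, and let $Q^\flat$ be the conjugacy class of the image of $\zeta$ in $G/Z_\infty(G)$. This is a faithful connected quandle. It is obtained from $Q$ by repeatedly identifying elements with equal right translations, cf.\ \cite{AG}.

\begin{lemma}\label{Lm:Flat}
We have $d(Q^\flat)=d(Q)$.
\end{lemma}
\begin{proof}
If a subgroup $U$ contains a conjugate of $\zeta$ and $UZ(G)=G$, then $U$ is normal, so $U=G$. Apply this along the upper central series.
\end{proof}

For a nonabelian simple group $T$ and $1\ne\theta\in\Aut(T)$, let $\alpha(\theta)$ be the least number of $T$-conjugates of $\theta$ that generate $\gen{T,\theta}$. We may always take $\theta$ to be one of them.

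\begin{lemma}\label{Lm:Step}
Let $G=\gen{\zeta^G}$ be a group, $N$ a minimal normal subgroup and $v=|\zeta^N|$. Suppose that $\zeta\in U\le G$ and $UN=G$. Let $\varepsilon$ be the least number of elements of $\zeta^N$ that generate $G$ together with $U$.
\begin{enumerate}
\item[(i)] If $N$ is abelian, then $\varepsilon\le1$. If moreover $v=1$, then $\varepsilon=0$.
\item[(ii)] If $N$ is neither abelian nor simple, then $\varepsilon\le3$ and $v\ge60$.
\item[(iii)] If $N$ is nonabelian simple, then $\zeta$ induces an automorphism $\theta\neq1$ of $N$, and $\varepsilon\le\alpha(\theta)-1$. If moreover $U$ induces all inner automorphisms of $N$, then $\varepsilon\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\gen{U,\zeta^N}$ contains $\zeta^{NU}=\zeta^G$. Thus $\varepsilon$ is defined, and $\varepsilon=0$ if $v=1$.

Suppose that $N$ is abelian or that $U$ induces all its inner automorphisms. If $U\le V\le G$, then $V\cap N$ is normal in $VN=G$, so $V=U(V\cap N)$ equals $U$ or $G$. Hence $\varepsilon\le1$. This proves (i) and the last claim of (iii).

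In (iii) we have $\theta\ne1$ because $\gen{\zeta^G}=G$. Choose $\alpha(\theta)$ elements of $\zeta^N$, including $\zeta$, that generate a group $V$ inducing all inner automorphisms of $N$. Then $V'\le N$, and $V'$ also induces all inner automorphisms. So $V'=N$.

In (ii), some simple factor $T$ of $N$ satisfies $T^\zeta\ne T$. The elements $c(a)=\zeta^{-1}\zeta^a=(a^{-1})^\zeta a$ with $a\in T$ are distinct, so $v\ge|T|\ge60$. Finite simple groups are $2$-generated, say $T=\gen{a,b}$. The subgroup $\gen{c(a),c(b),c(ab)}$ of $T\times T^\zeta$ projects onto $T^\zeta$ and contains
\[
c(a)c(b)c(ab)^{-1}=[a,b]^\zeta\ne1.
\]
It therefore contains $T^\zeta$. Since $U$ is transitive on the simple factors of $N$, we conclude that $\gen{U,\zeta^a,\zeta^b,\zeta^{ab}}=G$.
\end{proof}

\section{Automorphisms of simple groups}\label{Sc:Simple}

Let $T$ be a nonabelian simple group and $1\ne\theta\in\Aut(T)$. We use three known facts.
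\begin{enumerate}
\item[(S1)] We have $\alpha(\theta)\le k-1$ if $T=A_k$, $\alpha(\theta)\le k+3$ if $T$ is classical with natural module of dimension $k$, and $\alpha(\theta)\le11$ otherwise. See \cite{GS}; the bounds are collected in \cite[Section 1]{YRV}.
\item[(S2)] If $T$ is classical in dimension $k$, then its proper subgroups have index at least $2^{k-2}$ \cite[Table 5.2.A]{KL}.
\item[(S3)] If $T$ is neither alternating nor a Mathieu group, then a primitive group of degree $v$ with socle $T$ has order less than $v^{1+\lfloor\log v\rfloor}$ \cite{Mar}.
\end{enumerate}

\begin{proposition}\label{Pr:Simple}
Let $v=|\theta^T|$, and let $A$ be the stabilizer of the set $\theta^T$ in $\Aut(T)$. Then $v\ge10$, and one of the following holds:
\begin{enumerate}
\item[(i)] $\theta^T\simeq\T_k$ for some $k\ge5$, and $|A|=F(v)$, $\alpha(\theta)=\rho(v)$;
\item[(ii)] $|A|<F(v)$ and $\alpha(\theta)<\rho(v)$.
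\end{enumerate}
\end{proposition}
\begin{proof}
Let $T=A_k$. Transpositions, and triple transpositions when $k=6$, give (i). In all other cases it is well known that $v>\binom k2$. Then $|A|\le2\cdot k!<F(v)$ and $\alpha(\theta)\le k-1<\rho(v)$.

From now on $T$ is not alternating. We first bound $|A|$.

\emph{Case $v\ge172$.} Since $T$ is transitive on $\theta^T$, the group $A$ acts faithfully and primitively on some block system. The automorphism groups of the Mathieu groups have order less than $14!$. By (S3) it thus suffices to show that $v^{1+\lfloor\log v\rfloor}<F(v)$. On the intervals $[172,190]$, $[191,255]$, $[256,276]$ and $[277,511]$ this follows, respectively, from
\[
190^8<20!,\qquad 2^{64}<21!,\qquad 276^9<24!,\qquad 2^{81}<25!.
\]
If $2^{a-1}\le v<2^a$ with $a\ge10$, then $m=\mu(v)>2^{a/2}\ge32$, and $m!>2^{3.5m}>2^{a^2}>v^a$.

\emph{Case $79\le v\le171$.} By \cite[Appendix B]{DM}, a non-alternating simple group with a proper subgroup of index at most $171$ is a Mathieu group or one of
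\begin{gather*}
\PSL_2(q)\ (q\le169),\quad \PSL_3(q)\ (q\le11),\quad \PSL_4(q),\ \PSU_3(q),\ \PSp_4(q)\ (q\le5),\\
\PSL_5(2),\ \PSL_5(3),\ \PSL_6(2),\ \PSL_7(2),\ \PSU_4(3),\ \PSU_5(2),\\
\Sp_6(2),\ \Sp_8(2),\ \Omega_8^\pm(2),\ \mathrm{Sz}(8),\ J_2,\ \mathrm{HS}.
\end{gather*}
Except for $\PSL_5(3)$ and $\PSL_7(2)$, they satisfy $|\Aut(T)|<14!\le F(v)$. For these two groups we have $v\ge121$ and $|\Aut(T)|<17!\le F(v)$.

\emph{Case $v\le78$.} In $\PSL_6(2)$, and in $\PSL_2(q)$ with $q>32$, a proper subgroup of index at most $78$ has index at most $2$ in the stabilizer of a point or hyperplane. Such a subgroup has trivial centralizer in $\Aut(T)$, cf.\ \cite[Lemma 10.4]{HSV}. For the other listed groups with a proper subgroup of index at most $78$, the centralizer orders are in \cite{Atlas}. The following possibilities remain, where $v_0$ is the least value of $v$.
\[
\begin{array}{c|cccccc|ccc}
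T&\multicolumn{6}{c|}{\PSL_2(q),\ q=7,8,11,13,16,25}&\PSU_3(3)&\PSp_4(3)&\Sp_6(2)\\\hline
v_0&21&56&55&78&68&65&56&36&63\\
|\Aut(T)|&336&1512&1320&2184&16320&31200&12096&51840&1451520
\end{array}
\]
In every column $|\Aut(T)|<F(v_0)$.

It remains to bound $\alpha(\theta)$. If $T$ is classical in dimension $k$, then by (S1) it suffices that $v>\binom{k+4}2$. This holds in every column of the table. If $v\ge79$, then $\rho(v)>12$, so by (S1) only classical groups with $k\ge10$ need attention. For these, (S2) gives $v\ge2^{k-2}>\binom{k+4}2$.
\end{proof}

\section{The largest envelopes}\label{Sc:Extremal}

We start with some numerical estimates. Put $r(u)=\lfloor\rho(u)\rfloor$ for $u\ne7$, and $r(7)=2$.

\begin{lemma}\label{Lm:Num}
Let $u\ge3$ and $b\ge2$ be integers, and let $r=r(u)$.
\begin{enumerate}
\item[(i)] If $(u,b)\ne(3,2)$, then $\rho(u)+1<\rho(ub)$ and $F(u)\,b^r(b-1)<F(ub)$.
\item[(ii)] If $b\ge10$, then $\rho(u)+\rho(b)+1<\rho(ub)$ and $F(u)F(b)<F(ub)$.
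\item[(iii)] If $b\ge60$, then $b^4<F(b)$ and $F(u)\,b^{r+3}<F(ub)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=\mu(ub)$. Note that $\rho(u)+1\le u$, with equality only for $u=3$.

(i) The first claim follows from $\binom{\rho(u)+2}2=u+\rho(u)+1$. For $m\le10$ the second is a direct check. The maximum of $F(u)b^r(b-1)$ subject to $ub\le\binom m2$ is as follows.
\[
\begin{array}{c|cccccc}
m&5&6&7&8&9&10\\\hline
\text{maximum}&108&600&2400&11520&161280&2580480\\
\text{attained at }(u,b)&(3,3)&(3,5)&(4,5)&(11,2)&(16,2)&(22,2)
\end{array}
\]
Let $m\ge11$. We may take $r=\lfloor\rho(u)\rfloor$ also for $u=7$. Put $c_j=m(m-1)/(j(j+1))$ and $\phi(j)=(j+2)!\,c_j^{\,j+1}$. Then $F(u)\le(r+2)!$ and $2\le b\le c_r$. Since $c_{m-4}<2$, we have $r\le m-5$. For $j\ge2$ we have $(1+2/j)^{j+1}\le8$, so
\[
\phi(j+1)/\phi(j)\ge(j+3)\,c_{j+1}/8>1\qquad(2\le j\le m-6).
\]
Hence $F(u)b^r(b-1)<\phi(r)\le\phi(m-5)$, and it suffices to prove that $c_{m-5}^{\,m-4}<m(m-1)(m-2)$. As $c_{m-5}=\prod_{j=m-5}^{m-2}(1+2/j)$, the left side is at most $8^4$. This settles $m\ge18$. The left side is less than $850$ for $m=11$, less than $960$ for $m=12$, and less than $1400$ for $13\le m\le17$. This settles the rest.

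(ii) Since $\rho(b)+1\le b/2$ and $u+b<ub/2$, we have
\[
\binom{\rho(u)+\rho(b)+2}2=u+b+(\rho(u)+1)(\rho(b)+1)<ub.
\]
This is the first claim. It implies $m\ge\mu(u)+\mu(b)-1$, and so $m!>\mu(u)!\,\mu(b)!$.

(iii) The first claim holds because $\mu(b)\ge12$ and $\binom k2^4<k!$ for $k\ge12$. For the second, again take $r=\lfloor\rho(u)\rfloor$. From $m(m-1)\ge br(r+1)$ and $r\ge2$ we get $m\ge4r+12$ and $m>2\sqrt b$. There are at least $2r+6$ integers in $(m/2,m]$, and each exceeds both $\mu(u)$ and $\sqrt b$. Hence $m!/F(u)>b^{r+3}$.
\end{proof}

\begin{theorem}\label{Th:Extremal}
Let $Q$ be a connected quandle of order $n>1$ and rank $d$, with envelope $(G,\zeta)$.
\begin{enumerate}
\item[(i)] If $n\le\binom m2$, then $|G|\le m!$. Equality holds if and only if $Q\simeq\T_m$, or $m=4$ and $Q$ is isomorphic to the class of $4$-cycles in $S_4$.
\item[(ii)] We have $n\ge\binom{d+1}2$. Equality holds if and only if $Q\simeq\T_{d+1}$.
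\end{enumerate}
\end{theorem}
\begin{proof}
There is no connected quandle of order $2$, and $\T_3$ is the only one of order $3$. Those of order $6$ are $\T_4$ and the class of $4$-cycles \cite[Section 8]{HSV}; the latter has rank $2$ and right multiplication group $S_4$. It therefore suffices to prove by induction on $n$ that
\[
|G|\le F(n),\qquad d\le\rho(n),
\]
and that both inequalities are strict unless $n=6$ or $Q$ is isomorphic to some $\T_k$. We may assume that $n\notin\{3,6\}$.

Let $N$ be a minimal normal subgroup of $G$. Put $b=|e^N|>1$ and $u=n/b=|Q/N|$, so that $u\neq2$. Let $K$ be the kernel of the action of $G$ on $Q/N$. By induction, or trivially if $u=1$, we have $|G/K|\le F(u)$ and $d(Q/N)\le r=r(u)$. For $u=7$ we use here that a connected quandle of prime order is affine \cite{ESG}, hence of rank $2$.

Choose a set $X\ni e$ of at most $r$ elements whose image generates $Q/N$, and let $U=\gen{R_x:x\in X}$. Then $X^U$ meets every orbit of $N$, so $UN=G$. With $\varepsilon$ as in Lemma \ref{Lm:Step}, the set $X$ and $\varepsilon$ points of $e^N\setminus\{e\}$ generate $Q$. Counting their possible images under an element of $K$, we obtain
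\[
d\le r+\varepsilon,\qquad |K|\le b^r(b-1)^\varepsilon.
\]

Suppose that $N$ is abelian, so that $\varepsilon\le1$. If $u\ge3$, apply Lemma \ref{Lm:Num}(i). If $u=1$, then $d\le2<\rho(n)$ and $|G|\le n(n-1)<F(n)$.

Suppose that $N$ is neither abelian nor simple. Then $b\ge60$ and $\varepsilon\le3$. Lemma \ref{Lm:Num} gives $|G|\le F(u)b^{r+3}<F(n)$ and $d\le\rho(u)+3<\rho(u)+\rho(b)-1\le\rho(n)$.

Finally, let $N$ be nonabelian simple. Let $\theta$ be the automorphism induced by $\zeta$, let $v$ and $A$ be as in Proposition \ref{Pr:Simple}, and put $w=b/v$. By \eqref{Eq:Kernel} we have $[C_K(N),G]\le C_K(N)\cap N=1$. Thus $C_K(N)$ is central in $G$, hence semiregular. It maps $e$ into the set $\{y\in e^N:R_y=\zeta\}$, which has $w$ elements. Also $K$ stabilizes $\zeta^N$, so $K/C_K(N)$ embeds in $A$. Therefore $|K|\le w|A|$. Proposition \ref{Pr:Simple} and Lemma \ref{Lm:Num} now give
\[
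|G|\le F(u)\,wF(v)\le F(u)F(b)\le F(n),\qquad d\le\rho(u)+\rho(v)-1\le\rho(n).
\]
Both chains contain a strict inequality unless $u=w=1$. In that case $Q\simeq\theta^N$, and Proposition \ref{Pr:Simple} finishes the proof.
\end{proof}

\begin{corollary}
If a group $G$ is generated by a conjugacy class of size at most $\binom m2$, then $|G:Z(G)|\le m!$, and $G$ is generated by at most $m-1$ elements of the class.
\end{corollary}
\begin{proof}
The class is a connected quandle with right multiplication group $G/Z(G)$. Generating sets lift to $G$ as in Lemma \ref{Lm:Flat}.
\end{proof}

\section{Wreath quandles}\label{Sc:Wreath}

Let $H$ be a group, $\Omega=\{1,\dots,m\}$ and $B=H\wr S_m$, with multiplication $(h_i)\sigma\cdot(k_i)\tau=(h_ik_{i^\sigma})\sigma\tau$. The \emph{support} of $\xi=(h_i)\sigma$ is the set of all $i$ with $i^\sigma\ne i$ or $h_i\ne1$. The \emph{type} of $\xi$ is the multiset that records, for each cycle $(i_1\dots i_l)$ of $\sigma$ (fixed points included), its length $l$ and the conjugacy class of $h_{i_1}\cdots h_{i_l}$ in $H$. Two elements of $B$ are conjugate exactly when they have the same type.

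\begin{construction}
Let $m\ge100$, and let $\xi=(h_i)\sigma\in B$ have $\sigma\ne1$ and support of size less than $m/2$. The conjugacy class
\[
\W(H,m,\xi)=\xi^B
\]
is called a \emph{wreath quandle} of degree $m$.
\end{construction}

For instance, $\T_m=\W(1,m,(1\,2))$ for $m\ge 100$. The threshold $100$ is a matter of convenience.

For $\Gamma\subseteq\Omega$, let $B_\Gamma\le B$ consist of the elements with support in $\Gamma$. If $|\Gamma|\ge5$, let $D_\Gamma$ consist of those $(h_i)\tau\in B_\Gamma$ for which $\tau$ is even and $\prod h_i\in H'$. This is a normal subgroup of $B_\Gamma$ with abelian quotient. For $a\in H$, write $a^{(i)}$ for the element of $H^m$ with $a$ in position $i$ and $1$ elsewhere.

\begin{lemma}\label{Lm:D}
Let $|\Gamma|\ge5$.
\begin{enumerate}
\item[(i)] If $U\le B_\Gamma$ is normalized by $D_\Gamma$ and $U\not\le H^m$, then $D_\Gamma\le U$. In particular, $D_\Gamma$ is perfect and $D_\Gamma\cap H^m$ is its only maximal normal subgroup.
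\item[(ii)] $C_B(D_\Gamma)=Z(B)B_{\Omega\setminus\Gamma}$, and $Z(B)$ is the diagonal copy of $Z(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The group $[U,D_\Gamma]\le U\cap D_\Gamma$ maps onto $\Alt(\Gamma)$. We may assume that $\{1,\dots,5\}\subseteq\Gamma$. Take $u\in U$ mapping to $(1\,2\,3)$, and $a\in H$. Then $y=[a^{(1)}(a^{-1})^{(4)},u]$ lies in $U\cap H^m$, has support in $\{1,2,4\}$, and has first coordinate $a^{-1}$. So $U$ contains $[y,(1\,5\,3)]=a^{(1)}(a^{-1})^{(5)}$. The $\Alt(\Gamma)$-conjugates of these elements generate $D_\Gamma\cap H^m$.

(ii) An element centralizes $\Alt(\Gamma)$ if and only if it fixes $\Gamma$ pointwise and has constant coordinates on $\Gamma$. It also centralizes all $a^{(i)}(a^{-1})^{(j)}$ with $i,j\in\Gamma$ if and only if this constant lies in $Z(H)$.
\end{proof}

\begin{lemma}\label{Lm:Wreath}
The quandle $\W(H,m,\xi)$ is connected and faithful. Its right multiplication group is the image of $D_\Omega\gen{\xi}$ in $B/Z(B)$, and $\Dis(\W(H,m,\xi))$ is the image of $D_\Omega$.
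\end{lemma}
\begin{proof}
By Lemma \ref{Lm:D}, $\gen{\xi^B}=D_\Omega\gen\xi$, and the centralizer of this group is $Z(B)$. If $i\ne j$ lie outside the support of $\xi$, then $B=B_{\{i,j\}}D_\Omega$. Hence $\xi^B=\xi^{D_\Omega}$, and the quandle is connected. Two elements of $\xi^B$ with the same right translation differ by an element of $Z(B)$. Some point lies outside both supports, so they are equal.
\end{proof}

Call a faithful connected quandle \emph{reduced} if it is not isomorphic to $\W\times Q'$ for any wreath quandle $\W$ and any quandle $Q'$. The one-element quandle is reduced.

\begin{proposition}\label{Pr:Unique}
A quandle is faithful and connected if and only if it is isomorphic to $\W_1\times\dots\times\W_r\times P$, where $r\ge0$, the $\W_i$ are wreath quandles and $P$ is reduced. The factors are unique up to isomorphism and the order of the $\W_i$.
\end{proposition}
\begin{proof}
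In a direct product we have $R_{(a,c)}^{-1}R_{(b,c)}=(R_a^{-1}R_b,1)$. Thus $\Dis(Q_1\times Q_2)=\Dis(Q_1)\times\Dis(Q_2)$. It follows that a product is faithful and connected if and only if its factors are, and the decomposition exists by induction.

Let $Q=\W_1\times\dots\times\W_r\times P$, and write $D=\Dis(Q)=D_1\times\dots\times D_r\times D_0$ accordingly. Consider any decomposition $Q\simeq\W\times Q'$ with $\W$ a wreath quandle, and the corresponding decomposition $D=E\times E^*$. By Lemmas \ref{Lm:D} and \ref{Lm:Wreath}, $E$ is perfect and has only one maximal normal subgroup. Since $E=[E,D]$ is the product of its normal subgroups $[E,D_i]\le E\cap D_i$, we have $E\le D_i$ for some $i$.

Now $D_i=E\times(D_i\cap E^*)$, so the subquandle $e^{D_i}$ has $\W$ as a direct factor. As $e^{D_0}\simeq P$ is reduced, $i\ne0$. Then $D_i$ has only one maximal normal subgroup, which forces $E=D_i$. The set $\{D_1,\dots,D_r\}$ therefore depends only on $Q$. It determines $\W_i\simeq e^{D_i}$ and $P\simeq Q/(D_1\cdots D_r)$.
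\end{proof}

\section{Recognizing wreath quandles}\label{Sc:Rec}

Throughout this section, $Q$ is a connected quandle with envelope $(G,\zeta)$, and $\pi:G\to S_m$ is a homomorphism whose image contains $A_m$, where $m\ge100$. Let $K$ be the kernel of $\pi$, and let $G$ act on $\Omega$ through $\pi$. Note that $\zeta^\pi\ne1$.

\subsection{The subgroups $W_\Gamma$}

Let $\Gamma\subseteq\Omega$ with $|\Gamma|\ge5$, and let $E_\Gamma$ be the preimage of $\Alt(\Gamma)$. We say that a subgroup \emph{covers} $\Gamma$ if its image contains $\Alt(\Gamma)$. If two normal subgroups of $E_\Gamma$ cover $\Gamma$, then so does their commutator. Hence there is a smallest normal subgroup $W_\Gamma$ of $E_\Gamma$ that covers $\Gamma$. We have $W_\Gamma^{\,g}=W_{\Gamma^g}$ for $g\in G$. In particular, $K$ normalizes every $W_\Gamma$, and $W=W_\Omega$ is normal in $G$.

\begin{lemma}\label{Lm:Cover}
A subgroup $U$ that covers $\Gamma$, and is normalized by $K$ or by $W_\Gamma$, contains $W_\Gamma$. Consequently, $W_\Gamma\le W_{\Gamma'}$ if $\Gamma\subseteq\Gamma'$, and $\gen{W_\Gamma,W_{\Gamma'}}=W_{\Gamma\cup\Gamma'}$ if $\Gamma\cap\Gamma'\ne\emptyset$.
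\end{lemma}
\begin{proof}
Replacing $U$ by $U\cap E_\Gamma$, we may assume that $UK=E_\Gamma$. If $K$ normalizes $U$, then $U$ is normal in $E_\Gamma$ and we are done. If $W_\Gamma$ normalizes $U$, then $[U,W_\Gamma]\le U$ is a normal subgroup of $W_\Gamma$ that covers $\Gamma$. The smallest such subgroup is normal in $E_\Gamma$, so it equals $W_\Gamma$. The consequences follow, since $\Alt(\Gamma)$ and $\Alt(\Gamma')$ generate $\Alt(\Gamma\cup\Gamma')$ when the two sets meet.
\end{proof}

\begin{lemma}\label{Lm:Commute}
If $\zeta$ centralizes some $W_\Lambda$, then $[W_\Gamma,W_{\Gamma'}]=1$ whenever $\Gamma\cap\Gamma'=\emptyset$.
\end{lemma}
\begin{proof}
We may assume that $|\Lambda|=5$. The group $C_G(W_\Lambda)$ is normalized by $E_{\Omega\setminus\Lambda}$. Its image lies in $\Sym(\Omega\setminus\Lambda)$ and contains $\zeta^\pi\ne1$. It therefore covers $\Omega\setminus\Lambda$, and so contains $W_{\Omega\setminus\Lambda}$. By conjugation this holds for every $5$-set $\Lambda$. Finally, $W_\Gamma$ is generated by the groups $W_\Lambda$ with $\Lambda\subseteq\Gamma$ and $|\Lambda|=5$.
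\end{proof}

\subsection{Supports and coordinates}

In this subsection we assume that $\zeta$ centralizes some $W_\Lambda$. For $|\Delta|<m/2$ put $C_\Delta=C_G(W_{\Omega\setminus\Delta})$. The elements of $C_\Delta$ fix all points outside $\Delta$. By the last two lemmas,
\[
C_\Delta\cap C_{\Delta'}=C_{\Delta\cap\Delta'},\qquad C_\Delta^{\,g}=C_{\Delta^g},\qquad C_\emptyset=C_G(W),\qquad W_\Delta\le C_\Delta\ \ (|\Delta|\ge5).
\]
If $g$ lies in some $C_\Delta$, we denote the smallest such $\Delta$ by $\supp g$, and its size by $\ell(g)$. For $i\in\Omega$, write $g\equiv_ih$ if $g$ and $h$ lie in a common $C_\Delta$ and $i\notin\supp(gh^{-1})$. This implies $i^g=i^h$.

On each $C_\Delta$ the relation $\equiv_i$ is an equivalence, whose classes are the right cosets of $C_{\Delta\setminus\{i\}}$. Moreover, for elements of $C_\Delta$,
\begin{equation}\label{Eq:Compat}
g\equiv_ig'\ \text{ and }\ h\equiv_{i^g}h'\quad\text{imply}\quad gh\equiv_ig'h',
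\end{equation}
because $gh(g'h')^{-1}=g(hh'^{-1})g^{-1}\cdot gg'^{-1}$ and neither factor has $i$ in its support.

\begin{lemma}\label{Lm:Shrink}
Let $\ell(g)<m/2-6$ and $i\in\Omega$, and let $\Lambda$ be a $4$-set disjoint from $\supp g\cup\{i\}$. Then there is $u\in W$ with $u\equiv_ig$ and $\supp u\subseteq\{i,i^g\}\cup\Lambda$.
\end{lemma}
\begin{proof}
Choose $t\in W_{\{i\}\cup\Lambda}$ with $i^t\in\Lambda$, and put $u=t\,(t^g)^{-1}$. Since $t^g\in W_{\{i^g\}\cup\Lambda}$, the support of $u$ is as required. The element $gu^{-1}=tgt^{-1}$ has support $(\supp g)^{t^{-1}}$, which does not contain $i$.
\end{proof}

We define a groupoid $\mathcal H$, that is, a category with all arrows invertible, on the set of objects $\Omega$. The arrows starting at $i$ are the $\equiv_i$-classes $u_i$ of the elements $u$ with $\ell(u)\le6$. The arrow $u_i$ ends at $i^u$. If $\ell(g)<m/2-18$, then by Lemma \ref{Lm:Shrink} there is exactly one arrow $u_i$ with $u\equiv_ig$, and we denote it by $g_i$. Composition is given by $u_iv_{i^u}=(uv)_i$. By \eqref{Eq:Compat} it is well defined, and
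\begin{equation}\label{Eq:Chain}
(gh)_i=g_ih_{i^g}\qquad\text{whenever }\ell(g)+\ell(h)<m/2-18.
\end{equation}
Indeed, $g$, $h$ and representatives of the three arrows then lie in a common $C_\Delta$. Since $m\ge100$, associativity follows from \eqref{Eq:Chain}. The identities are the arrows $1_i$, and $u_i$ has inverse $(u^{-1})_{i^u}$. Any two objects are joined by an arrow, because $W_\Gamma$ is transitive on each $5$-set $\Gamma$.

Let $H$ be the group of arrows from $1$ to $1$, and choose an arrow $p_i$ from $1$ to $i$ for every $i$. For $\ell(g)<m/2-18$ define
\[
\beta(g)=(p_i\,g_i\,p_{i^g}^{-1})_{i\in\Omega}\;g^\pi\ \in\ B=H\wr S_m.
\]
The support of $\beta(g)$ is $\supp g$, since $g_i=1_i$ if and only if $i\notin\supp g$.

\begin{lemma}\label{Lm:Beta}
Let $\ell(g),\ell(h)<m/2-24$.
\begin{enumerate}
\item[(i)] $\beta(h^g)=\beta(h)^{\beta(g)}$.
\item[(ii)] If $\beta(g)=\beta(h)$, then $gh^{-1}\in C_G(W)$.
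\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $u\equiv_ih$ with $\ell(u)\le6$. Then $u^g\equiv_{i^g}h^g$. Applying \eqref{Eq:Chain} to both sides of $g\,u^g=ug$, we get $g_i\,(h^g)_{i^g}=h_i\,g_{i^h}$. As this holds for every $i$, we have $\beta(g)\beta(h^g)=\beta(h)\beta(g)$.

(ii) Here $g$ and $h$ have the same support. For every $i$ there is $u$ with $\ell(u)\le6$ and $g\equiv_iu\equiv_ih$. These three elements lie in a common $C_\Delta$, so $g\equiv_ih$. Hence $\supp(gh^{-1})=\emptyset$.
\end{proof}

\subsection{Splitting off a wreath quandle}

\begin{theorem}\label{Th:Split}
Suppose that $Q$ is faithful and that $\zeta$ centralizes $W_\Gamma$ for some $\Gamma$ with $|\Gamma|>m/2+24$. Then $Q\simeq\W\times Q/W$ for a wreath quandle $\W$ of degree $m$.
\end{theorem}
\begin{proof}
Put $\Delta=\supp\zeta$, so that $|\Delta|<m/2-24$. Let $\xi=\beta(\zeta)$ and $\W=\W(H,m,\xi)$. By Lemma \ref{Lm:Beta}(i) and connectedness, $x\mapsto\beta(R_x)$ is a homomorphism from $Q$ to $\W$. We show that the homomorphism
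\[
Q\to\W\times Q/W,\qquad x\mapsto(\beta(R_x),x^W)
\]
is bijective.

\emph{Step 1: surjectivity.} Fix $x\in Q$ and let $X=\{\beta(R_y):y\in x^W\}$. By Lemma \ref{Lm:Beta}(i), $X$ is normalized by all $\beta(u)$ with $u\in W$ and $\ell(u)\le6$. Let $\eta\in X$, $a\in H$ and $i\in\Omega$. Apply Lemma \ref{Lm:Shrink} to a representative of the arrow $p_i^{-1}ap_i$, choosing $\Lambda$ disjoint from the support of $\eta$. We obtain such a $u$ with $\beta(u)=a^{(i)}c$ and $c\in B_\Lambda$. Then $\eta^{a^{(i)}}=\eta^{\beta(u)}\in X$.

The normalizer of $X$ in $B$ thus contains $H^m$, and its image in $S_m$ contains $A_m$. So it contains $D_\Omega$, which is transitive on $\W$. Hence $X=\W$.

\emph{Step 2: a factorization of $K\cap W$.} Put $K_\Sigma=K\cap W_\Sigma$ for $|\Sigma|\ge5$. These subgroups are normal in $K$. Let $K^*$ be the product of all $K_\Sigma$ with $|\Sigma|=7$, a normal subgroup of $G$. We claim that $K^*=K_\Omega$.

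For $5\le|\Sigma|\le7$, the map $\pi$ induces an isomorphism from $W_\Sigma K^*/K^*$ onto $\Alt(\Sigma)$. A $3$-cycle therefore has a unique lift to this group for each $5$-set $\Sigma$ containing its support. The lift does not depend on $\Sigma$, since two such sets lie in a common $7$-set. These lifts generate $W/K^*$. Working inside $5$-sets, we see that the lifts $x_i$ of the cycles $(1\,2\,i)$ already generate $W/K^*$, and that they satisfy $x_i^3=(x_ix_j)^2=1$ for $i\ne j$. These are Carmichael's defining relations for $A_m$ \cite[Section 6.3]{CM}. The claim follows.

Fix a $7$-set $\Lambda$ disjoint from $\Delta$. Given a $7$-set $\Sigma$, choose $w\in W_{\Omega\setminus\Delta}$ with $\Sigma^w\subseteq\Delta\cup\Lambda$. For $k\in K_\Sigma$ we have $k^w\in K_{\Delta\cup\Lambda}$ and $[k,w]\in K_{\Omega\setminus\Delta}$. Therefore
\begin{equation}\label{Eq:Factor}
K_\Omega=K_{\Omega\setminus\Delta}\,K_{\Delta\cup\Lambda}.
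\end{equation}

\emph{Step 3: $Z(W)=1$.} By Step 1 and Lemma \ref{Lm:Beta}(ii), every $R_y$ is congruent modulo $C_G(W)$ to a $W$-conjugate of $\zeta$. So all right translations act on $Z(W)$ in the same way. An element of $Z(W)$ that commutes with one of them thus lies in $Z(G)$, which is trivial because $Q$ is faithful.

Let $z\in Z(W)\le K_\Omega$, and write $z=ab$ according to \eqref{Eq:Factor}. Since $\zeta$ centralizes $a$ and stabilizes $\Delta\cup\Lambda$, we have
\[
[z,\zeta]=[b,\zeta]\in Z(W)\cap W_{\Delta\cup\Lambda}.
\]
Some conjugate of $\zeta$ has support disjoint from $\Delta\cup\Lambda$, and it commutes with this element. Hence $[z,\zeta]=1$, and then $z=1$.

\emph{Step 4: injectivity.} If $y\in x^W$ and $\beta(R_x)=\beta(R_y)$, then $R_xR_y^{-1}\in W\cap C_G(W)=1$. As $Q$ is faithful, $x=y$.
\end{proof}

The groupoid $\mathcal H$ also solves the isomorphism problem for wreath quandles.

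\begin{proposition}\label{Pr:Iso}
We have $\W(H_1,m_1,\xi_1)\simeq\W(H_2,m_2,\xi_2)$ if and only if $m_1=m_2$ and some isomorphism $H_1\to H_2$ carries the type of $\xi_1$ to the type of $\xi_2$.
\end{proposition}
\begin{proof}
The condition is clearly sufficient. For necessity, let $\xi=(h_i)\sigma$, and let $(G,\zeta)$ be the envelope of $\W(H,m,\xi)$ at the point $\xi$, as described in Lemma \ref{Lm:Wreath}. We recover $m$, $H$ and the type of $\xi$ from the abstract pair $(G,\zeta)$.

The group $G'$ has a unique maximal normal subgroup, with quotient $A_m$. The action of $G$ on this quotient determines the projection $\pi:G\to S_m$ up to relabeling of $\Omega$. By Lemmas \ref{Lm:D}(i) and \ref{Lm:Cover}, $W_\Gamma$ is the image of $D_\Gamma$. In particular, $\zeta$ centralizes some $W_\Lambda$, so $\mathcal H$ is defined.

Since $D_\Gamma$ is perfect, an element of $B$ that centralizes it modulo $Z(B)$ centralizes it. By Lemma \ref{Lm:D}(ii), $C_\Delta$ therefore consists of the elements of $G$ with a representative in $B_\Delta$, and this representative is unique. Two elements of $C_\Delta$ are $\equiv_i$-equivalent exactly when their representatives have the same $i$th coordinate and move $i$ to the same point. Thus $\mathcal H$ is the groupoid $\Omega\times H\times\Omega$ with $(i,a,j)(j,b,k)=(i,ab,k)$. It determines $H$, together with the identification of the conjugacy classes at different objects.

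Conjugation by $\zeta$ induces the automorphism of $\mathcal H$ that sends an arrow $f$ from $i$ to $j$ to $q_i^{-1}fq_j$, where $q_i=(i,h_i,i^\sigma)$. Two families of arrows that induce this automorphism and agree at one index agree at every index. So $(q_i)$ is the only such family in which more than half of the arrows are identities. Its products along the cycles of $\sigma$ give the type of $\xi$.
\end{proof}

\section{The refined correspondence}\label{Sc:Main}

It remains to verify the hypothesis of Theorem \ref{Th:Split} for quandles of large rank. We need the O'Nan--Scott theorem, the solvability of $\Out(T)$ for simple groups $T$, and two facts about alternating groups.
\begin{enumerate}
\item[(A1)] Let $k\ge10$ and $1\le j\le k/2$. A subgroup of $A_k$ of index less than $\frac12\binom kj$ stabilizes a set $\Gamma$ with $|\Gamma|>k-j$ and contains $\Alt(\Gamma)$ \cite[Theorem 5.2A]{DM}.
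\item[(A2)] If $g\ge9$ and $A_g$ is a section of $\GL_k(p)$, then $k\ge g-2$.
\end{enumerate}
To justify (A2), recall that nontrivial projective representations of $A_g$ have degree at least $g-2$ in every characteristic \cite[Proposition 5.3.7]{KL}. By the theorem of Feit and Tits \cite{FT}, see also \cite[Theorem 7.1]{GT}, the least degree in which a simple group occurs as a section of a finite linear group over $\overline{\mathbb F}_p$ is either its least projective degree, or a number $2^a$ such that the group embeds in $\Sp_{2a}(2)$. In the second case $2^a\ge2a\ge g-2$.

\begin{lemma}\label{Lm:Primitive}
Let $V$ be a primitive group of degree $b$, and let $1\ne S\unlhd V$. If $A_g$, $g\ge9$, is a composition factor of $V/S$, then $b\ge2^{g-2}$.
\end{lemma}
\begin{proof}
We may assume that $S$ is minimal normal. If $S$ is abelian, then $b=p^k$ and $V/S\le\GL_k(p)$, so (A2) applies. Otherwise the socle of $V$ is $T^k$ with $T$ nonabelian simple, and $b\ge2^k$ by the O'Nan--Scott theorem. If $A_g$ is a composition factor of $V/T^k\le\Out(T)\wr S_k$, then $k\ge g$. If not, then $T\simeq A_g$ and $V$ has a second minimal normal subgroup. In that case $S$ is regular, so $b\ge g!/2$.
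\end{proof}

\begin{lemma}\label{Lm:Index}
Let $m\ge100$ and $1\ne\sigma\in S_m$. Let $L\le A_m$ centralize $\sigma$, with $|A_m:L|<2^{m-60}$. Then $\Alt(\Gamma)\le L$ for some $\Gamma$ with $|\Gamma|>m/2+24$ that is invariant under $N_{S_m}(L)\cap C_{S_m}(\sigma)$.
\end{lemma}
\begin{proof}
Put $r=\lfloor m/2\rfloor-24\ge26$, so that $|A_m:L|<2^{2r-3}$. Let $t$ be the number of points moved by $\sigma$.

Suppose that $t\ge r-1$, and let $q=\lceil(r-1)/3\rceil\le m/6$. There are $q$ disjoint $2$-sets of the form $\{a,a^\sigma\}$. Hence the conjugates of $\sigma$ map $(1,\dots,q)$ to every $q$-tuple of distinct points greater than $q$. So $|\sigma^{S_m}|\ge(2m/3)^q\ge64^q\ge4^{r-1}$. This contradicts $|\sigma^{S_m}|\le2|A_m:L|$.

Thus $2\le t\le r-2$. Let $\Phi$ be the set of fixed points of $\sigma$, and let $L_0=L\cap\Alt(\Phi)$. Since $L$ stabilizes $\Phi$, we have $\binom mt\,|\Alt(\Phi):L_0|\le|A_m:L|$. On the other hand,
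\[
\binom mt\binom{m-t}{r-t}=\binom mr\binom rt\ge\binom{2r}r\binom r2\ge4^r.
\]
Hence $|\Alt(\Phi):L_0|<\frac12\binom{m-t}{r-t}$. By (A1), $L_0$ has an orbit $\Gamma$ with $|\Gamma|>m-r$ and $\Alt(\Gamma)\le L_0$. This is its unique largest orbit, and $N_{S_m}(L)\cap C_{S_m}(\sigma)$ normalizes $L_0$.
\end{proof}

\begin{theorem}\label{Th:Rank}
Let $Q$ be a faithful connected quandle of order $n$ and rank $d>\log n+100$. Then $Q$ has a direct factor that is a wreath quandle of degree $m>d-\log n$.
\end{theorem}
\begin{proof}
Let $(G,\zeta)$ be the envelope of $Q$, let $M=G_e$, and let $1=N_0<\dots<N_k=G$ be a chief series. Put $b_i=|MN_i:MN_{i-1}|$, so that $n=\prod b_i$. Since $M$ centralizes $\zeta$, the image of $\zeta$ in $G/N_{i-1}$ has at most $b_i$ conjugates under $N_i$.

\emph{Step 1: a bound on the rank.} Let $J$ be the set of all $j$ for which $T_j=N_j/N_{j-1}$ is nonabelian simple. Let $\theta_j$ be the automorphism of $T_j$ induced by $\zeta$, and let $\alpha=\max_{j\in J}\alpha(\theta_j)$, with $\alpha=1$ if $J$ is empty.

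The last term $G^\infty$ of the derived series induces only inner automorphisms on each $T_j$. The resulting map $G^\infty\to\prod_{j\in J}\Inn(T_j)$ is onto, because $N_j^\infty$ maps onto $\Inn(T_j)$ and centralizes $T_l$ for all $l>j$. We can therefore choose $\alpha$ conjugates of $\zeta$, including $\zeta$, that generate a group inducing all inner automorphisms of each $T_j$.

Now apply Lemma \ref{Lm:Step} to $N_i/N_{i-1}$ in $G/N_{i-1}$, for $i=k,\dots,1$ in turn. At step $i$ we add at most $\min(3,\log b_i)$ conjugates of $\zeta$, and at the end we have generated $G$. Hence, for every set $I$ of indices,
\begin{equation}\label{Eq:Rank}
d\le\alpha+\log n-\sum_{i\in I}(\log b_i-3).
\end{equation}

\emph{Step 2: a large alternating factor.} Taking $I=\emptyset$ gives $\alpha\ge d-\log n>100$. Choose $j$ with $\alpha=\alpha(\theta_j)$. Taking $I=\{j\}$ gives $\log b_j<\alpha-97$. Since $b_j\ge|T_j:C_{T_j}(\theta_j)|$, (S1) and (S2) force $T_j\simeq A_m$ with $m>\alpha$. In particular, $b_j<2^{m-97}$.

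Let $\pi:G\to\Aut(T_j)=S_m$ be the conjugation action, and use the notation of Section \ref{Sc:Rec}. The group $L=(M\cap N_j)^\pi$ has index $b_j$ in $A_m$. It is normal in $M^\pi$, which centralizes $\zeta^\pi\ne1$. Lemma \ref{Lm:Index} yields an $M$-invariant set $\Gamma$ with $\Alt(\Gamma)\le L$ and $s=m-|\Gamma|<m/2-24$. As $L$ stabilizes $\Gamma$,
\begin{equation}\label{Eq:bj}
b_j\ge\binom ms\ge2^s.
\end{equation}
If $W_\Gamma\le M$, then $\zeta$ centralizes $W_\Gamma$, and Theorem \ref{Th:Split} finishes the proof.

\emph{Step 3: $W_\Gamma\le M$.} Suppose not. By Lemma \ref{Lm:Cover} we have $W_\Gamma\le N_j$. Since $W_\Gamma^{\,\pi}\le L$ and $N_j\cap K=N_{j-1}$, it follows that $W_\Gamma\le MN_{j-1}$. Refine $M=MN_0\le\dots\le MN_{j-1}$ to a maximal chain of subgroups. We find $i<j$ and consecutive terms $U<V$ with
\[
MN_{i-1}\le U<V\le MN_i,\qquad W_\Gamma\not\le U,\qquad W_\Gamma\le V.
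\]
Let $C$ be the core of $U$ in $V$. Then $V/C$ is primitive of degree $|V:U|\le b_i$.

As $N_i\le K$, we have $V=M(V\cap K)$. Thus $V\cap K\not\le U$, and $(V\cap K)C/C$ is a nontrivial normal subgroup of $V/C$, with quotient $V^\pi/C^\pi$. The simple group $\Alt(\Gamma)$ is normal in $V^\pi=M^\pi$. By Lemma \ref{Lm:Cover} it is not contained in $C^\pi$, because $W_\Gamma$ normalizes $C$ but does not lie in it. So $\Alt(\Gamma)$ is a composition factor of $V^\pi/C^\pi$, and Lemma \ref{Lm:Primitive} gives $b_i\ge2^{m-s-2}$.

Together with \eqref{Eq:bj} this yields $b_ib_j\ge2^{m-2}$. Now \eqref{Eq:Rank} with $I=\{i,j\}$ gives $d\le\log n+7$, a contradiction.
\end{proof}

By a \emph{wreath datum} we mean a triple $(H,m,\lambda)$, where $H$ is a group, $m\ge100$, and $\lambda$ is the type of an element of $H\wr S_m$ outside $H^m$ whose support has size less than $m/2$. Wreath data are taken up to isomorphisms of $H$ that respect $\lambda$.

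\begin{theorem}[Refined correspondence]\label{Th:Main}
The assignment
\[
(\W_1,\dots,\W_r;P)\mapsto\W_1\times\dots\times\W_r\times P
\]
induces a bijection between
\begin{itemize}
\item pairs consisting of a finite multiset of wreath data and an isomorphism class of reduced quandles, and
\item isomorphism classes of faithful connected quandles.
\end{itemize}
If $P$ is reduced of order $n$, with envelope $(G,\zeta)$, then $G$ is generated by at most $\log n+100$ conjugates of $\zeta$, and
\[
|G|\le|\Aut(P)|\le n^{\log n+100}.
\]
\end{theorem}
\begin{proof}
The bijection is given by Propositions \ref{Pr:Unique} and \ref{Pr:Iso}. The bounds follow from Theorem \ref{Th:Rank} and \eqref{Eq:Aut}.
\end{proof}

\begin{corollary}\label{Cr:Dichotomy}
Let $Q$ be any connected quandle of order $n$.
\begin{enumerate}
\item[(i)] Either $d(Q)\le\log n+100$ and $|\Aut(Q)|\le n^{\log n+100}$, or $Q^\flat$ has a wreath quandle as a direct factor.
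\item[(ii)] Let $\delta>0$, and let $n$ be large in terms of $\delta$. If $|\Aut(Q)|\ge2^{n^\delta}$, then $Q^\flat$ has a direct factor $\W(H,m,\xi)$ in which the support of $\xi$ has size at most $1/\delta$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) follows from Lemma \ref{Lm:Flat}, Theorem \ref{Th:Rank} and \eqref{Eq:Aut}. In (ii) the same results give a factor of degree $m>n^\delta/\log n-\log n$. If the support of $\xi$ has size $s$, then $\binom ms\le n$ and $s<m/2$. For large $n$ this forces $s\le1/\delta$.
\end{proof}

We conclude with examples that show how sharp Theorem \ref{Th:Main} is.

\begin{example}
The wreath factors have to be set aside. Fix $H$ and an element $\xi$ with support of size $s$, and let $m$ grow. Then $\W(H,m,\xi)$ has $O(m^s)$ elements, while its right multiplication group has order at least $m!/2$.
\end{example}

\begin{example}
Let $P$ be the class of $(1\,2)$ in $\mathbb Z_2^k\wr S_3$, so that $n=3\cdot2^k$. It generates the centerless solvable group $V^k\rtimes S_3$, where $V$ is the irreducible module of order $4$. Hence $P$ is reduced. Two elements of $P$ with distinct images in $S_3$ generate a complement to $V^k$, and each further element adds at most one copy of $V$. So $d(P)=k+2>\log n$. Moreover, $\Aut(P)$ contains $\GL_k(2)$, whose order is $n^{\log n-O(1)}$. The bounds on the rank and on the automorphism group are therefore optimal up to the additive constant.
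\end{example}

\begin{example}
For $k\ge3$, the transvections in $\Sp_{2k}(2)$ form a reduced quandle of order $n=4^k-1$. Its right multiplication group has order greater than $2^{2k^2}>n^{(\log n)/2}$.
\end{example}

\begin{problem}
Is there a constant $c$ such that $|\RMlt(P)|\le n^{(\log n)/2+c}$ for every reduced quandle $P$ of order $n$?
\end{problem}

\end{document}
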